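\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CL}{Cl}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}

\begin{document}
\title{On the Classification of Abelianized Absolute Galois Groups of
Global Function Fields:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Smit and Solomatin determined when two global function fields have
isomorphic abelianized absolute Galois groups. We give a short proof of their
theorem. The hardest step is the uniqueness of a certain extension of
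pro-finite groups. We obtain it from one fibre product and the pigeonhole
principle, without Ulm's theorem and without any inductive construction. The
invariant of the constant field is recovered from a single congruence, which
treats the prime $2$ like all other primes.
\end{abstract}

\section{Introduction}

Let $K$ be a global function field with exact constant field $\F_q$, where
$q=p^n$ and $p$ is prime. Uchida \cite{Uchida} proved that $K$ can be recovered
from its absolute Galois group $\G_K$. The abelianization $\G_K^{ab}$ remembers
much less, and de Smit and Solomatin \cite{dSS} found exactly how much; see also
\cite[Chapter 5]{Thesis}.

Write $d_K$ for the largest divisor of $n$ that is prime to $p$. Write
$\CL^0(K)$ for the finite group of divisor classes of degree zero, and $A_K$ for
its non-$p$ part. Our purpose is to give a simpler proof of their result.

\begin{theorem}[de Smit--Solomatin]\label{main}
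For global function fields $K$ and $K'$, the pro-finite groups $\G_K^{ab}$ and
$\G_{K'}^{ab}$ are isomorphic if and only if
\begin{enumerate}
\item $\operatorname{char}K=\operatorname{char}K'$,
\item $d_K=d_{K'}$, and
\item $A_K\simeq A_{K'}$.
\end{enumerate}
In particular, when the exact constant fields agree, the third condition alone
is necessary and sufficient.
\end{theorem}

The difficulty lies in the ``if'' part. Class field theory presents the
essential factor of $\G_K^{ab}$ as an extension of $A_K$ by a product of cyclic
groups, and one has to show that the two ends determine the middle.

\begin{defin}
Let $T$ be a pro-finite abelian group and $A$ a finite abelian group. A
pro-finite abelian group $B$ has \emph{type $(T,A)$} if there is a continuous
surjective homomorphism $B\to A$ whose kernel is isomorphic to $T$ and contains
every torsion element of $B$.
\end{defin}

\begin{theorem}\label{group}
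Let $S$ be a set of positive integers, let $T=\prod_{s\in S}(\Z/s\Z)^{\N}$, and
let $A$ be a finite abelian group. Then any two groups $B$, $B'$ of type $(T,A)$
are isomorphic.
\end{theorem}

Our proof of Theorem \ref{group} is the chain of isomorphisms
\begin{equation}\label{chain}
B\;\simeq\;B\times T\;\simeq\;B\times_A B'\;\simeq\;T\times B'\;\simeq\;B',
\end{equation}
where $B\times_AB'$ is the fibre product. Each link comes from a retraction,
which we write down by extending the coordinate characters of $T$.

The set $S$ that occurs for function fields is
\[
S(q)=\{\,l^e:\ l \text{ prime},\ e\ge1,\ e=\ord_l(q^m-1)
\text{ for some } m\ge 1\,\}.
\]
In terms of this set the Galois group has a closed form.

\begin{cor}\label{model}
For $h\ge1$, let $H_q(h)$ be the subgroup of
$\prod_{s\in S(q)}(\Z/sh\Z)^{\N}$ formed by the elements whose coordinates are
all congruent to one another modulo $h$. If
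$A_K\simeq\prod_{i=1}^r\Z/h_i\Z$ with $r\ge1$, then
\[
\G_K^{ab}\simeq\widehat\Z\times\Z_p^{\N}\times
H_q(h_1)\times\dots\times H_q(h_r).
\]
\end{cor}

The statement of Theorem \ref{group} is not new, and we know of two earlier
routes to it. Both start by passing to the Pontryagin dual. The first applies
Ulm's classification of countable torsion groups \cite[Theorem 14]{Kaplansky},
whose proof is a back-and-forth construction that keeps track of heights; see
\cite{Kiehlmann} for the pro-finite form, and \cite{Crawley,Warfield} for more
general uniqueness theorems. Ulm invariants of character groups of global fields
were studied by Kubota \cite{Kubota} and by Fein and Schacher \cite{FS}. The
second route is that of \cite{dSS}, used again in \cite{dSS2}. There the dual
groups are given by generators and relations, and the relations are shown to
``strongly generate'' the finite group. Two presentations with ``large overlap''
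are then proved to give isomorphic groups. Finally, an inductively built
partition of the generators produces a third presentation that overlaps the two
given ones.

Both routes allow the cyclic factors of $T$ to have finite multiplicities. For a
function field every multiplicity is infinite, and we use this to replace all of
the above by \eqref{chain}. The inner links of \eqref{chain} imitate the proof
of Schanuel's lemma. The outer links use the absorption trick familiar from the
Eilenberg swindle and from Pe{\l}czy\'nski's decomposition method.

On the arithmetic side we keep the plan of \cite{dSS}, which goes back to the
work of Angelakis and Stevenhagen \cite{AS} on imaginary quadratic fields. From
these papers we take the idelic exact sequence, the use of the closure of the
torsion, the local--global argument that locates the torsion, and the removal of
the global roots of unity at a well-chosen place. This side becomes shorter too,
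because we never compute $S(q)$. The case distinctions of \cite{dSS} for $l=2$
and for $q$ modulo $4$ therefore disappear. We also need neither a cancellation
lemma for $\widehat\Z$ nor the structure theorem for local one-units.

Section \ref{outline} states four lemmas and deduces both theorems from them.
Section \ref{proofs} proves the lemmas, using only the textbook facts listed in
Sections \ref{prelim} and \ref{cft}. Section \ref{last} proves Corollary
\ref{model}, which is not needed for Theorem \ref{main}.

\section{Outline of the Proof}\label{outline}

All homomorphisms between pro-finite groups are understood to be continuous. Put
\[
\T_q=\prod_{s\in S(q)}(\Z/s\Z)^{\N}.
\]
The first lemma contains everything we need to know about $K$.

\begin{lem}\label{arith}
We have $\G_K^{ab}\simeq\widehat\Z\times\Z_p^{\N}\times B_K$ for some group
$B_K$ of type $(\T_q,A_K)$.
\end{lem}

The second lemma identifies the information carried by $\T_q$. For $q=p^n$ let
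$d_q$ be the largest divisor of $n$ prime to $p$, so that $d_K=d_q$.

\begin{lem}\label{const}
Let $q$ and $q'$ be powers of primes $p$ and $p'$. Then $\T_q\simeq\T_{q'}$ if
and only if $p=p'$ and $d_q=d_{q'}$.
\end{lem}

These two lemmas are proved in Sections \ref{structure} and \ref{invariants}.
The other two are the links of \eqref{chain} and are proved in Section
\ref{unique}. In both, $T$ and $A$ are as in Theorem \ref{group}.

\begin{lem}\label{absorb}
If $B$ has type $(T,A)$, then $B\simeq B\times T$.
\end{lem}

\begin{lem}\label{exchange}
If $B$ and $B'$ have type $(T,A)$, then $B\times T\simeq B'\times T$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{group}]
By Lemmas \ref{absorb} and \ref{exchange},
$B\simeq B\times T\simeq B'\times T\simeq B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the decomposition of Lemma \ref{arith}. Its first two factors are
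torsion-free, so all torsion of $\G_K^{ab}$ lies in the closed subgroup
$\ker(B_K\to A_K)\simeq\T_q$. Torsion is dense in a product of finite groups, so
this subgroup is the closure of the torsion of $\G_K^{ab}$. The quotient by it
is $\widehat\Z\times\Z_p^{\N}\times A_K$, whose torsion subgroup is $A_K$. Thus
$\G_K^{ab}$ determines $\T_q$ and $A_K$ up to isomorphism, and by Lemma
\ref{const} it determines $p$ and $d_K$.

Conversely, suppose the three conditions hold, and let $\F_{q'}$ be the exact
constant field of $K'$. By Lemma \ref{const} we have $\T_q\simeq\T_{q'}$, so
$B_K$ and $B_{K'}$ both have type $(\T_q,A_K)$. They are isomorphic by Theorem
\ref{group}, and Lemma \ref{arith} gives $\G_K^{ab}\simeq\G_{K'}^{ab}$.
\end{proof}

\section{Proof of Lemmas}\label{proofs}

\subsection{Preliminaries}\label{prelim}

Let $G$ be a pro-finite abelian group and $H$ a closed subgroup. A
\emph{character} of $G$ is a continuous homomorphism to the discrete group
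$\Q/\Z$. We identify $\Z/s\Z$ with $\frac1s\Z/\Z$. Thus a character takes values
in $\Z/s\Z$ exactly when it is killed by $s$. We use four standard facts.

\begin{itemize}
\item[(P1)] Every character of $H$ extends to $G$. Indeed, it vanishes on
$H\cap W$ for some open subgroup $W$ of $G$, and it extends from $H/(H\cap W)$
to the finite group $G/W$.
\item[(P2)] If there is a \emph{retraction} $G\to H$, that is, a homomorphism
which is the identity on $H$, then $G\simeq G/H\times H$.
\item[(P3)] $G$ is the product of its $l$-parts over all primes $l$, and this
decomposition respects exact sequences.
\item[(P4)] A torsion-free abelian pro-$p$ group is isomorphic to $\Z_p^I$ for
some set $I$; see \cite[Section 4.3]{RZ}.
\end{itemize}

\subsection{Class Field Theory}\label{cft}

For a place $v$ of $K$ let $K_v$ be the completion, $\mathcal O_v$ its ring of
integers, and $k_v\simeq\F_{q^{\deg v}}$ the residue field. Let $\C_K^0$ be the
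group of idele classes of degree zero. We use three classical results.

\begin{itemize}
\item[(F1)] \emph{Reciprocity.} The group $\C_K^0$ is pro-finite, and
$\G_K^{ab}\simeq\widehat\Z\times\C_K^0$; see \cite[Chapter VIII]{AT}.
\item[(F2)] \emph{Chebotarev's theorem.} In a finite abelian extension of global
function fields, each element of the Galois group is the Frobenius of infinitely
many places; see \cite[Theorem 9.13A]{Rosen}. For the constant field extension
of degree $N$, this says that each residue class modulo $N$ contains $\deg v$
for infinitely many $v$.
\item[(F3)] A divisor of $K$ that becomes principal in a finite constant field
extension is already principal in $K$. This is a consequence of Hilbert's
Theorem 90; see \cite[Theorem 3.6.3]{Stichtenoth}.
\end{itemize}

Every divisor is the divisor of an idele. The ideles with divisor zero form the
compact open subgroup $\prod_v\mathcal O_v^\times$, which meets $K^\times$ in
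$\F_q^\times$. Hence the divisor map gives an exact sequence of pro-finite
groups
\begin{equation}\label{es}
1\to\Bigl(\prod_v\mathcal O_v^\times\Bigr)\big/\F_q^\times
\to\C_K^0\to\CL^0(K)\to1 .
\end{equation}

\subsection{On the Structure of \texorpdfstring{$\C_K^0$}{the Idele Class Group}}
\label{structure}

\begin{proof}[Proof of Lemma \ref{arith}]
Write $\C_K^0=P\times B_K$, where $P$ is the $p$-part and $B_K$ is the non-$p$
part. By (F1) it suffices to show that $P\simeq\Z_p^{\N}$ and that $B_K$ has
type $(\T_q,A_K)$. We have $\mathcal O_v^\times=k_v^\times\times U_v^1$, where
the group $U_v^1$ of one-units is pro-$p$. So \eqref{es} shows that
$\prod_vU_v^1$ is an open subgroup of $P$, and it gives an exact sequence
\[
1\to V/\F_q^\times\to B_K\to A_K\to1,\qquad V=\prod_vk_v^\times .
\]

\emph{The $p$-part.} Let $x$ be an idele with $x^p=a\in K^\times$. Suppose that
$a\notin K^p$. Then $K=K^p(a)$, because $[K:K^p]=p$. So every element of $K$ is
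a $p$-th power in each $K_v$, which is false for a uniformizer. Hence $a=b^p$
with $b\in K^\times$, and $x=b$ since $p$-th roots in $K_v$ are unique. Thus $P$
is torsion-free, and $P\simeq\Z_p^I$ by (P4). The open subgroup $\prod_vU_v^1$
is second countable, so $I$ is countable. It maps onto $(\Z/p\Z)^{\N}$, so $I$
is infinite.

\emph{The torsion of $B_K$.} A torsion element of $B_K$ is the class of an idele
$x$ with $x^m=a\in K^\times$ for some $m$ prime to $p$. Let $L$ be the constant
field extension obtained by adjoining the $m$-th roots of unity to $K$. The
polynomial $X^m-a$ splits in every completion of $L$. So every place of $L$
splits completely in the abelian extension $L(\sqrt[m]{a})$, which is therefore
trivial by (F2). Write $a=b^m$ with $b\in L^\times$. As divisors of $L$ we have
$m\dv(x)=m\dv(b)$, and hence $\dv(x)=\dv(b)$. By (F3), $\dv(x)$ is principal in
$K$. So all torsion of $B_K$ lies in the kernel of $B_K\to A_K$.

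\emph{The kernel.} Splitting each $k_v^\times$ into its primary parts writes $V$
as a countable product of cyclic groups with orders in $S(q)$. Let
$l^e\in S(q)$. Whether $\ord_l(q^m-1)$ equals $e$ depends only on $m$ modulo the
order of $q$ in $(\Z/l^{e+1}\Z)^\times$. So by (F2) the order $l^e$ occurs at
infinitely many places, and $V\simeq\T_q$.

It remains to divide by $\F_q^\times$, which we do one prime $l\mid q-1$ at a
time. The order of the $l$-part of $\F_q^\times$ lies in $S(q)$. Hence there is
a place $w$ such that $\F_q^\times\to k_w^\times$ is an isomorphism on
$l$-parts. The $l$-part of $V/\F_q^\times$ is then isomorphic to that of
$\prod_{v\ne w}k_v^\times$. This removes one of infinitely many factors of the
same order, so $V/\F_q^\times\simeq\T_q$.
\end{proof}

\subsection{On the Invariants of \texorpdfstring{$\T_q$}{the Kernel}}
\label{invariants}

Let $l$ be any prime, let $a>1$ be an integer with $a\equiv1\pmod l$, and let
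$r\ge1$. Since $(a^r-1)/(a-1)=1+a+\dots+a^{r-1}\equiv r\pmod l$, we have
\begin{equation}\label{val}
\ord_l(a^r-1)\ge\ord_l(a-1),\quad\text{with equality if and only if }l\nmid r.
\end{equation}

\begin{proof}[Proof of Lemma \ref{const}]
The set $S(q)$ contains no power of $p$. So \eqref{val} with $a=q^m$ and $r=p$
gives $S(q)\subset S(q^p)$, and the reverse inclusion is obvious. Hence
$S(q)=S(p^{d_q})$, which proves the ``if'' part.

For the converse we recover $p$ and $d_q$ from $\T_q$. For a prime $l\ne p$ put
$e_l=\ord_l(q^{l-1}-1)\ge1$. Whenever $l$ divides $q^m-1$, two applications of
\eqref{val} give
\[
\ord_l(q^m-1)=\ord_l(q^{m(l-1)}-1)\ge e_l .
\]
So $l^{e_l}$ is the smallest power of $l$ in $S(q)$. It follows that $p$ is the
only prime that is not the order of an element of $\T_q$. It also follows that
$e_l$ is the least $e$ for which $\T_q$ has an element of order $l$ outside
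$l^e\T_q$. Thus $\T_q$ determines $p$ and every $e_l$.

Now write $q=p^n$, $c=p^{l-1}$ and $j=\ord_l(n)=\ord_l(d_q)$. By \eqref{val},
\[
e_l=\ord_l(c^n-1)=\ord_l(c^{\,l^j}-1),
\]
and the right-hand side is strictly increasing in $j$. So $p$ and $e_l$
determine $\ord_l(d_q)$ for each $l\ne p$, and these numbers determine $d_q$.
\end{proof}

\subsection{Proof of Uniqueness}\label{unique}

The coordinates of $T=\prod_{s\in S}(\Z/s\Z)^{\N}$ are indexed by pairs
$(s,j)\in S\times\N$. We regard them as characters $T\to\Z/s\Z\subset\Q/\Z$.

\begin{proof}[Proof of Lemma \ref{absorb}]
Identify $T$ with the kernel of $B\to A$. By (P1), extend the coordinates of $T$
to characters $\chi_{s,j}$ of $B$. Each $s\chi_{s,j}$ vanishes on $T$, so it is
one of the finitely many characters of $A$. By the pigeonhole principle, for
each $s$ there are an infinite set $J_s\subset\N$ and an index $j_s\notin J_s$
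such that
\[
s\chi_{s,j}=s\chi_{s,j_s}\qquad\text{for all }j\in J_s .
\]
The differences $\chi_{s,j}-\chi_{s,j_s}$ with $j\in J_s$ are killed by $s$.
Together they define a homomorphism
\[
B\to T_0:=\prod_{s\in S}(\Z/s\Z)^{J_s}.
\]
View $T_0$ as the subgroup of $T$ on which all other coordinates are zero. Every
$\chi_{s,j_s}$ vanishes on $T_0$, so this homomorphism is a retraction. By (P2),
$B\simeq B/T_0\times T_0$. Since each $J_s$ is countably infinite, we have
$T_0\simeq T_0\times T$, and therefore $B\simeq B\times T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exchange}]
Let $\pi\colon B\to A$ and $\pi'\colon B'\to A$ be the given surjections, and
form the pro-finite group
\[
F=B\times_AB'=\{(b,b')\in B\times B':\ \pi(b)=\pi'(b')\}.
\]
The projection $F\to B$ is surjective, with kernel
$N=\{0\}\times\ker\pi'\simeq T$.

We claim that $N\cap sF=sN$ for every $s\ge1$. Suppose that $(b,b')\in F$ and
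$s(b,b')\in N$. Then $sb=0$, so $b$ is torsion and $\pi(b)=0$. Hence
$\pi'(b')=0$, and $s(b,b')=s(0,b')\in sN$, as claimed.

By the claim, $N/sN$ is a closed subgroup of the pro-finite group $F/sF$. A
coordinate $N\to\Z/s\Z$ factors through $N/sN$, so by (P1) it extends to a
character of $F/sF$. The extension is killed by $s$, so it still takes values in
$\Z/s\Z$. Extending every coordinate in this way gives a retraction $F\to N$. By
(P2), $F\simeq B\times T$. By symmetry, $F\simeq B'\times T$.
\end{proof}

This completes the proof of Theorems \ref{main} and \ref{group}.

\section{Proof of the Corollary}\label{last}

Let $h$ be prime to $p$. Sending an element to the common residue of its
coordinates gives a surjection $H_q(h)\to\Z/h\Z$, with kernel
$\prod_{s\in S(q)}(h\Z/sh\Z)^{\N}\simeq\T_q$. Suppose that $x\in H_q(h)$ is
killed by $m\ge1$, and let $l$ be a prime dividing $h$. By \eqref{val}, $S(q)$
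contains arbitrarily large powers of $l$; choose such a power $s$ with
$\ord_l(s)\ge\ord_l(m)$. If the integer $y$ represents a coordinate of $x$ in
$\Z/sh\Z$, then $sh\mid my$, so $l^{\ord_l(h)}$ divides $y$. As this holds for
every $l\mid h$, the common residue of $x$ is zero. Thus $H_q(h)$ has type
$(\T_q,\Z/h\Z)$.

Since $\T_q^{\,r}\simeq\T_q$, the product $H_q(h_1)\times\dots\times H_q(h_r)$
has type $(\T_q,A_K)$. By Theorem \ref{group} it is isomorphic to $B_K$, and
Corollary \ref{model} follows from Lemma \ref{arith}. \qed

\begin{thebibliography}{99}

\bibitem{AS} A.~Angelakis and P.~Stevenhagen, \emph{Imaginary quadratic fields
with isomorphic abelian Galois groups}, ANTS X, Open Book Series 1 (2013),
21--39; arXiv:1209.6005.

\bibitem{AT} E.~Artin and J.~Tate, \emph{Class Field Theory}, AMS Chelsea, 2009.

\bibitem{Crawley} P.~Crawley, \emph{Abelian $p$-groups determined by their Ulm
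sequences}, Pacific J. Math. 22 (1967), 235--239.

\bibitem{dSS} B.~de Smit and P.~Solomatin, \emph{On abelianized absolute Galois
group of global function fields}, arXiv:1703.05729, 2017.

\bibitem{dSS2} B.~de Smit and P.~Solomatin, \emph{A remark on abelianized
absolute Galois group of imaginary quadratic fields}, arXiv:1703.07241, 2017.

\bibitem{FS} B.~Fein and M.~Schacher, \emph{Brauer groups of rational function
fields over global fields}, in: Groupe de Brauer, Lecture Notes in Math. 844,
Springer, 1981.

\bibitem{Kaplansky} I.~Kaplansky, \emph{Infinite Abelian Groups}, University of
Michigan Press, 1954.

\bibitem{Kiehlmann} J.~A.~Kiehlmann, \emph{Classifications of countably based
abelian profinite groups}, arXiv:1101.3005.

\bibitem{Kubota} T.~Kubota, \emph{Galois group of the maximal abelian extension
over an algebraic number field}, Nagoya Math. J. 12 (1957), 177--189.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite Groups}, 2nd ed.,
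Springer, 2010.

\bibitem{Rosen} M.~Rosen, \emph{Number Theory in Function Fields}, Springer,
2002.

\bibitem{Thesis} P.~Solomatin, \emph{Global Fields and Their L-functions}, PhD
thesis, Leiden University, 2021.

\bibitem{Stichtenoth} H.~Stichtenoth, \emph{Algebraic Function Fields and
Codes}, 2nd ed., Springer, 2009.

\bibitem{Uchida} K.~Uchida, \emph{Isomorphisms of Galois groups of algebraic
function fields}, Ann. of Math. 106 (1977), 589--598.

\bibitem{Warfield} R.~B.~Warfield, Jr., \emph{The uniqueness of elongations of
abelian groups}, Pacific J. Math. 52 (1974), 289--304.

\end{thebibliography}

\end{document}
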